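\documentclass[amsmath,amssymb,nofootinbib,eqsecnum,a4paper,secnumarabic,11pt]{revtex4}
\usepackage{hyperref}
\usepackage{slashed}
\newcommand{\tr}{\mbox{tr}}
\newcommand{\im}{\mbox{Im}}
\newcommand{\cG}{{\cal G}}

\begin{document}

\title{Complete two-loop evaluation of the Weinberg operator \\ in general renormalizable gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the two-loop Wilson coefficient of the CP-violating three-gluon operator $GG\tilde G$ in an arbitrary renormalizable gauge theory. General formulae have been available only for scalar exchange. We add massive vector bosons in any color representation, such as vector leptoquarks and colorons, and show that no other diagram contributes. The whole coefficient is expressed through quadratic Casimirs and a single totally symmetric function of three masses, which we give in closed form. The formula yields optimal upper and lower bounds on the vector contribution in several representations. It also shows that a colored vector boson cannot be replaced by its Goldstone boson in this coefficient, however small its gauge coupling is.
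\end{abstract}

\maketitle

\section{Introduction}

Electric dipole moments (EDMs) of nucleons are sensitive to CP violation far above the weak scale. The present limit is $|d_n|<1.8\times10^{-26}~e$~cm~\cite{Abel}, and planned experiments aim at $10^{-27}~e$~cm for the neutron~\cite{n2EDM} and $10^{-29}~e$~cm for the proton~\cite{pEDM}. One source of these EDMs is the Weinberg operator $GG\tilde G$~\cite{Weinberg}. Its coefficient in the standard model starts at three loops and is negligible at that order~\cite{Jin}. New colored particles generate it at two loops even if they do not couple to light quarks.

The two-loop coefficient was first calculated model by model, for extended Higgs sectors~\cite{Weinberg,Dicus}, for supersymmetry~\cite{Dai}, and for the color-singlet $W$ bosons of left-right symmetric models~\cite{CLY,Rothstein}. Abe, Hisano, and Nagai~\cite{AHN} then treated a scalar and two fermions in arbitrary representations, in terms of two double integrals and three group factors. Banno et al.~\cite{Banno} wrote these integrals as mass derivatives of the two-loop vacuum integral and applied them to SU(2)$_L$. The resulting electron EDM is now known at three loops~\cite{Banno2}.

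These general results cover Yukawa interactions only. Many models also contain massive colored gauge bosons, for example colorons~\cite{Hill} and vector leptoquarks~\cite{DGN}. To our knowledge, their contribution has been included only through the chromo-EDM (cEDM) of a quark~\cite{AGPPT}, which turns into the Weinberg operator at the quark threshold~\cite{BLY,Boyd,CKKY}. This requires a colored fermion much lighter than the vector boson, and it fails for vector-like fermions at the symmetry breaking scale.

In this paper, we give the full two-loop coefficient for any renormalizable theory of scalars, fermions, and gauge bosons. Two observations make the calculation short enough to present in full. First, the vector diagram is the scalar diagram with its three lines permuted. Second, the two integrals of Ref.~\cite{AHN} reduce to one function that is invariant under these permutations. The scalar part of our formula is equivalent to that of Ref.~\cite{AHN}. What is new is the vector part for general representations, the reduction to one symmetric function, and the bounds that follow from it. Our method borrows two known tools: the relation between vector and spinor kinetic operators used in instanton calculations~\cite{tHooft,Brown}, and worldline Green functions on two-loop graphs~\cite{SS}.

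Section~\ref{sec:setup} defines the theory, and section~\ref{sec:diagrams} evaluates the diagrams. The general formula is stated in section~\ref{sec:result}. Section~\ref{sec:effective} examines the limits of a light fermion and of a light vector boson. Section~\ref{sec:estimate} applies the formula to a coloron model, and section~\ref{sec:summary} concludes. The appendices contain the integrals and two consistency checks.

\section{Setup}
\label{sec:setup}

We take a renormalizable gauge theory whose unbroken group contains a simple factor $H$ of dimension $d_H$. We call its charge color, although nothing below is special to SU(3)$_c$. Following Ref.~\cite{AHN}, we define
\begin{align}
{\cal L}_{\rm eff}\supset g_s^3C_G\,{\cal O},\qquad
{\cal O}=-\frac13f^{abc}G^a_{\mu\nu}G^{b\,\nu}{}_\rho\tilde G^{c\,\rho\mu},
\end{align}
with $D_\mu=\partial_\mu+ig_sT^aA^a_\mu$, $\tilde G^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}G_{\rho\sigma}$, and $\epsilon^{0123}=+1$. The metric is $(+,-,-,-)$ and $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$.

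Any such theory can be written with Majorana fermions $\Psi_I$, real scalars $\phi_k$, and real vectors $V^\alpha_\mu$, all with real non-negative diagonal masses. The fermion interactions are
\begin{align}
{\cal L}\supset
-\frac12\bar\Psi_I\left(y^k_{IJ}P_L+y^{k*}_{IJ}P_R\right)\Psi_J\phi_k
-\frac12\bar\Psi_I\gamma^\mu\left(g^\alpha_{IJ}P_L-g^{\alpha*}_{IJ}P_R\right)\Psi_JV^\alpha_\mu ,
\label{eq:general}
\end{align}
where $y^k$ is symmetric and $g^\alpha$ is Hermitian. The indices include color components. We choose the basis so that each field $i$ has a definite quadratic Casimir $C_i$ of $H$, and we write $x_i=m_i^2$.

It is enough to calculate with two Dirac fermions $A$ and $B$ and a complex boson $S$ or $V$,
\begin{align}
{\cal L}\supset-\bar\psi_B(y_LP_L+y_RP_R)\psi_AS-\bar\psi_B\gamma^\mu(g_LP_L+g_RP_R)\psi_AV_\mu+{\rm h.c.}
\label{eq:dirac}
\end{align}
The couplings are invariant tensors of $H$, and $\tr(y_Ly_R^\dagger)$ denotes the contraction of all their color indices. The diagrams of Eq.~\eqref{eq:general} follow from the substitution
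\begin{align}
(B,A)\to(I,J),\qquad (y_L,y_R)\to(y^k_{IJ},y^{k*}_{IJ}),\qquad (g_L,g_R)\to(g^\alpha_{IJ},-g^{\alpha*}_{IJ}),
\label{eq:dictionary}
\end{align}
and a sum over all indices with the symmetry factor $1/4$. One factor of $1/2$ is for the real boson and the other is for the Majorana loop.

We treat the gluon as a background field and use the background-covariant $R_\xi$ gauge~\cite{Abbott,QST} with $\xi=1$. Vectors and scalars then do not mix. Each massive vector comes with a Goldstone boson of the same mass and representation. Gauge invariance fixes its couplings, up to a common phase, as
\begin{align}
y_L=\frac{i}{m_V}(m_Bg_L-m_Ag_R),\qquad y_R=\frac{i}{m_V}(m_Bg_R-m_Ag_L),
\label{eq:goldstone}
\end{align}
and therefore
\begin{align}
\im\,\tr(y_Ly_R^\dagger)=\frac{x_B-x_A}{x_V}\,\im\,\tr(g_Lg_R^\dagger).
\label{eq:imgoldstone}
\end{align}
Up to total derivatives, ${\cal O}$ is the only CP-odd gluonic operator of dimension six. We may thus impose $D^\mu G_{\mu\nu}=0$ on the background without losing information on $C_G$.

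\section{Evaluation of diagrams}
\label{sec:diagrams}

\subsection{Diagrams that contribute}

Diagrams without fermions contain no $\epsilon$ tensor, because $\theta$ terms have no effect in perturbation theory. Every fermion vertex in Eq.~\eqref{eq:general} has exactly one boson leg. Hence the only one-particle irreducible two-loop vacuum diagram with fermions is the sunset, made of two fermion lines and one boson line.

A reducible diagram joins two one-loop sources by a heavy boson. Apart from a constant tadpole, a source has dimension four or more in the background field, since $D^\mu G_{\mu\nu}=D^\mu\tilde G_{\mu\nu}=0$. The product of two such sources starts at dimension eight. Tadpoles and counterterms are shown not to contribute at the end of section~\ref{sec:sunset}.

In the sunset, the Dirac trace selects the mass term from both fermion numerators or from neither. The terms without masses are proportional to $\tr(y_Ly_L^\dagger)$, $\tr(y_Ry_R^\dagger)$, $\tr(g_Lg_L^\dagger)$, or $\tr(g_Rg_R^\dagger)$. Their color factors are $T_i^aT_j^a$ and $f^{abc}T_i^aT_j^bT_k^c$, where $i,j,k$ label the lines. Color conservation eliminates one line from these products, so the second type reduces to the first, which is fixed by the Casimirs. CP conjugates the couplings and the representations. It leaves these traces, the masses, and the Casimirs unchanged, but it reverses the sign of ${\cal O}$. These terms therefore cannot contribute to $C_G$, and in particular massless fermions drop out.

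The remaining terms are, in Euclidean space,
\begin{align}
{\cal L}_S&=-m_Am_B\int d^4r'\,\tr\left[(y_LP_L+y_RP_R)\,\cG_A\,(y_R^\dagger P_L+y_L^\dagger P_R)\,\cG_B\right]\cG_S,
\label{eq:LS}\\
{\cal L}_V&=+m_Am_B\int d^4r'\,\tr\left[\gamma_\mu(g_LP_L+g_RP_R)\,\cG_A\,\gamma_\nu(g_L^\dagger P_L+g_R^\dagger P_R)\,\cG_B\right]\cG_V^{\mu\nu}.
\label{eq:LV}
\end{align}
Each $\cG$ is the inverse of a second-order kinetic operator and reduces to $1/(p_E^2+m^2)$ times a unit matrix when the background vanishes. The arguments are $(r',r)$ for $\cG_B$ and $(r,r')$ for the others. Only $\im\,\tr(y_Ly_R^\dagger)$ and $\im\,\tr(g_Lg_R^\dagger)$ multiply $\gamma_5$. Massless gauge bosons couple to massive fermions with $g_L=g_R$, so they drop out as well.

\subsection{Spin structure of the propagators}

We introduce the two chiral parts of the field strength,
\begin{align}
b^a_i=g_s({\cal B}^a_i+i{\cal E}^a_i),\qquad \bar b^a_i=g_s({\cal B}^a_i-i{\cal E}^a_i),\qquad
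\Omega=f^{abc}\epsilon_{ijk}b^a_ib^b_jb^c_k,
\end{align}
where ${\cal E}_i=G_{0i}$ and ${\cal B}_k=-\frac12\epsilon_{ijk}G_{ij}$. The quantity $\bar\Omega$ is built from $\bar b$ in the same way. In components, $g_s^3f^{abc}G^a_{\mu\nu}G^{b\,\nu}{}_\rho G^{c\,\rho\mu}=(\Omega+\bar\Omega)/2$. The replacement $G\to\tilde G$ acts as $(b,\bar b)\to(ib,-i\bar b)$, so
\begin{align}
\Omega-\bar\Omega=6i\,g_s^3{\cal O}.
\label{eq:OmegaO}
\end{align}
The Bianchi identity and the field equation give $D^2G_{\mu\nu}=2ig_s[G_{\mu\rho},G_\nu{}^\rho]$, or $D^2b_k=i\epsilon_{ijk}[b_i,b_j]$. It follows that
\begin{align}
b^a_i(D^2b_i)^a=-\Omega,\qquad \bar b^a_i(D^2\bar b_i)^a=-\bar\Omega .
\label{eq:eom}
\end{align}
Here $D^2=D^\mu D_\mu$, which becomes $p_E^2$ for a vanishing background.

The kinetic operator is $D^2+m^2$ for a scalar. For a fermion it is, in the chiral representation,
\begin{align}
D^2+m^2+\frac{g_s}{2}\sigma^{\mu\nu}G_{\mu\nu}
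=D^2+m^2-\begin{pmatrix}\vec\sigma\cdot\vec b^{\,a}&0\\0&\vec\sigma\cdot\vec{\bar b}^{\,a}\end{pmatrix}T^a ,
\end{align}
where the upper block is left-handed. For a gauge boson it acts as $(D^2+m^2)V_\mu+2ig_sG_{\mu\nu}V^\nu$. We contract this with $\gamma^\mu$ and use $[\sigma^{\mu\nu},\gamma^\rho]=2i(\gamma^\mu g^{\nu\rho}-\gamma^\nu g^{\mu\rho})$ to obtain
\begin{align}
(D^2+m^2)\slashed V+\frac{g_s}{2}G^a_{\mu\nu}T^a\,[\sigma^{\mu\nu},\slashed V].
\label{eq:vectorop}
\end{align}
Thus a vector carries one left-handed and one right-handed spinor index, and each couples to the background exactly as the index of a fermion does.

Transposing a line replaces $T^a$ by $-(T^a)^T$ and $\vec\sigma$ by $-\vec\sigma^{\,T}$, which generate the conjugate representations. We can therefore orient all three lines in the same direction. Each vertex is then a singlet of color and of spin. In Eq.~\eqref{eq:LS}, the $y_L$ vertex combines the left-handed indices of $A$ and $B$ into a singlet. In Eq.~\eqref{eq:LV}, the vertex $\bar\psi_B\slashed VP_L\psi_A$ combines the left-handed indices of $A$ and $V$, and separately the right-handed indices of $B$ and $V$.

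Since $\tr\,\sigma_i=0$, a closed spinor index needs at least two insertions to give a nonzero spin-dependent term. Terms with insertions on both indices have dimension eight or more. At dimension six, we need only the sunset with a single spin singlet.

\subsection{The sunset with one spin singlet}
\label{sec:sunset}

We define
\begin{align}
Z_L(1,2;3)=\int d^4r'\,\big\langle\,\cG_1(r,r')\otimes\cG_2(r,r')\otimes\cG_3(r,r')\,\big\rangle,
\qquad \cG_i=\frac1{D^2+x_i-E_i},
\end{align}
with $E_i=\vec\sigma_{(i)}\cdot\vec b^{\,a}T_i^a$ for $i=1,2$ and $E_3=0$. The brackets denote the matrix element between the two vertices, with their overlap factored out so that $\langle1\rangle=1$. The function $Z_R$ is defined by $b\to\bar b$.

On the singlets, $\vec\sigma_{(2)}=-\vec\sigma_{(1)}$ and $\langle T_i^aT_j^b\rangle=\delta^{ab}\,T_i^cT_j^c/d_H$, where
\begin{align}
-T_1^cT_2^c=C_{12}\equiv\frac12(C_1+C_2-C_3).
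\end{align}
In a cubic term, the $\epsilon_{ijk}$ from the spin trace turns two generators on the same line into a commutator. With $b\cdot b=b^a_ib^a_i$, we obtain
\begin{align}
\langle E_i^2\rangle=\frac{C_i}{d_H}\,b\cdot b,\quad
\langle E_1E_2\rangle=\frac{C_{12}}{d_H}\,b\cdot b,\quad
\langle E_i^3\rangle=-\frac{C_i\,\Omega}{2d_H},\quad
\langle E_1^2E_2\rangle=\langle E_1E_2^2\rangle=-\frac{C_{12}\,\Omega}{2d_H}.
\label{eq:moments}
\end{align}

We regard $b_i^a$ for the moment as three adjoint scalar fields independent of $A_\mu$. Then $Z_L$ is invariant under gauge transformations, spacetime rotations, and separate rotations of the index $i$. The only $b$-dependent terms of dimension six with these symmetries are $\Omega$ and $b\cdot D^2b$. Both coefficients can be calculated at $A_\mu=0$. The $b$-independent terms contain no $\epsilon$ tensor and are dropped.

We assign a proper time $s_i$ to each line. Without insertions, the loop integrations give the weight
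\begin{align}
\frac{d^3s}{(4\pi)^4U^2}\,e^{-s_1x_1-s_2x_2-s_3x_3},\qquad U=s_1s_2+s_2s_3+s_3s_1 .
\label{eq:weight}
\end{align}
For constant $b$, this weight is multiplied by $\langle e^{s_1E_1+s_2E_2}\rangle$. Its cubic term is
\begin{align}
-\frac{\Omega}{12d_H}\left[C_1s_1^3+C_2s_2^3+3C_{12}\,s_1s_2(s_1+s_2)\right].
\label{eq:cubic}
\end{align}

For the derivative term, we let a momentum $p$ enter at one insertion and leave at another. The Gaussian loop integrals produce a factor $e^{-p_E^2R}$. Here $R$ is the electrical resistance between the insertions when proper times are regarded as resistances, which is the worldline Green function~\cite{SS}. If both insertions are on line 1 at a distance $\tau$, or on lines 1 and 2 at distances $\tau_1$ and $\tau_2$ from the same vertex, it is
\begin{align}
R_{11}=\tau-\frac{\tau^2(s_2+s_3)}{U},\qquad
R_{12}=\tau_1+\tau_2-\frac{\tau_1^2(s_2+s_3)+\tau_2^2(s_1+s_3)+2\tau_1\tau_2s_3}{U},
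\end{align}
respectively. The integrals over the positions are
\begin{align}
\int_0^{s_1}d\tau\,(s_1-\tau)R_{11}&=\frac{s_1^3}{12}\left(1+\frac{s_2s_3}{U}\right),
\label{eq:R11}\\
\int_0^{s_1}d\tau_1\int_0^{s_2}d\tau_2\,R_{12}&=\frac{s_1s_2}{6}\left(s_1+s_2+\frac{s_1s_2s_3}{U}\right).
\label{eq:R12}
\end{align}
By Eq.~\eqref{eq:eom}, $-p_E^2\,b\cdot b$ becomes $\Omega$. Equations~\eqref{eq:R11} and \eqref{eq:R12} thus enter with the factors $C_1\Omega/d_H$ and $C_{12}\Omega/d_H$, and line 2 gives the analog of Eq.~\eqref{eq:R11}.

To write the sum, we use the notation
\begin{align}
[P]_n=\int_0^\infty d^3s\,\frac{P}{U^n}\,e^{-s_1x_1-s_2x_2-s_3x_3}.
\end{align}
We add Eq.~\eqref{eq:cubic} and use $(s_1+s_2)U-2s_1s_2s_3=s_1^2(s_2+s_3)+s_2^2(s_1+s_3)$. The dimension-six part of $Z_L$ is
\begin{align}
Z_L=\frac{\Omega}{12d_H(4\pi)^4}\Big\{C_1[s_1^3s_2s_3]_3+C_2[s_1s_2^3s_3]_3
-C_{12}\big[s_1^3s_2(s_2+s_3)+s_1s_2^3(s_1+s_3)\big]_3\Big\}.
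\label{eq:Zparam}
\end{align}
All of these integrals reduce to the totally symmetric function
\begin{align}
W(x_1,x_2,x_3)=6\,[s_1^2s_2^2s_3^2]_4 .
\label{eq:W}
\end{align}
Indeed, with $u_1=x_2+x_3-x_1$ and its cyclic permutations, we show in appendix~\ref{app:integrals} that
\begin{align}
[s_1^3s_2s_3]_3=\frac{W}{2x_1},\qquad
\big[s_1^3s_2(s_2+s_3)+s_1s_2^3(s_1+s_3)\big]_3=\frac{1+u_3W}{2x_1x_2}.
\label{eq:reduction}
\end{align}
We arrive at
\begin{align}
Z_L(1,2;3)&=-\frac{\Omega}{48d_H(4\pi)^4}\,\frac{F(1,2;3)}{x_1x_2},
\label{eq:Z}\\
F(1,2;3)&=C_1+C_2-C_3-(C_1u_1+C_2u_2+C_3u_3)\,W(x_1,x_2,x_3),
\label{eq:F}
\end{align}
and $Z_R$ is the same with $\bar\Omega$. The term with $W$ is symmetric in the three lines, so
\begin{align}
F(1,3;2)=F(1,2;3)+2(C_3-C_2).
\label{eq:permute}
\end{align}

We now turn to renormalization. The terms $s_i^3/U^2$ have logarithmic subdivergences, but they cancel between Eqs.~\eqref{eq:cubic} and \eqref{eq:R11} before integration. A lower cutoff on the $s_i$, which preserves background gauge invariance and four-dimensional $\gamma_5$, can therefore be removed.

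Counterterm and tadpole diagrams are first-order variations of the one-loop action. The bosonic determinants could acquire an $\epsilon$ tensor only from a counterterm $V^\dagger_\mu\tilde G^{\mu\nu}V_\nu$. There is none, because the CP-odd part of the corresponding fermion loop carries $m_Am_B$ and converges. The fermion determinant varies by $\mbox{Tr}\,\gamma_5\cG$. For a single loop of proper time $s$, the resistance is $\tau(s-\tau)/s$, and the spin-dependent term of dimension six in each chirality is proportional to
\begin{align}
\frac s2\int_0^sd\tau\,\frac{\tau(s-\tau)}{s}-\frac{s^3}{12}=0 .
\label{eq:oneloop}
\end{align}
Hence counterterms and tadpoles do not contribute to $C_G$, and neither does a change of the regularization.

\subsection{Scalar and vector exchange}

The overlaps of the spin singlets are $\tr P_L=2$ in Eq.~\eqref{eq:LS} and $\tr(\gamma_\mu P_L\gamma_\mu)=8$ in Eq.~\eqref{eq:LV}. The spin-dependent terms of dimension six are therefore
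\begin{align}
{\cal L}_S&=-2m_Am_B\,\tr(y_Ly_R^\dagger)\,Z_L(A,B;S)+(L\leftrightarrow R),\\
{\cal L}_V&=8m_Am_B\,\tr(g_Lg_R^\dagger)\left[Z_L(A,V;B)+Z_R(B,V;A)\right]+(L\leftrightarrow R).
\end{align}
With Eqs.~\eqref{eq:OmegaO} and \eqref{eq:Z}, their CP-odd parts give
\begin{align}
C_G\big|_{\rm scalar}&=-\frac{\im\,\tr(y_Ly_R^\dagger)}{4d_H(4\pi)^4\,m_Am_B}\,F(A,B;S),
\label{eq:CS}\\
C_G\big|_{{\rm vector},\,\xi=1}&=\frac{\im\,\tr(g_Lg_R^\dagger)}{d_H(4\pi)^4\,m_Am_B}\,
\frac{x_BF(A,V;B)-x_AF(B,V;A)}{x_V}.
\label{eq:CV}
\end{align}

\section{Results}
\label{sec:result}

We add to Eq.~\eqref{eq:CV} the Goldstone diagram, given by Eqs.~\eqref{eq:CS} and \eqref{eq:imgoldstone}, and reorder the arguments of $F$ with Eq.~\eqref{eq:permute}. For the interactions in Eq.~\eqref{eq:dirac}, we find
\begin{align}
C_G=-\frac{1}{4d_H(4\pi)^4\,m_Am_B}\Big\{\im\,\tr(y_Ly_R^\dagger)\,F(A,B;S)+\im\,\tr(g_Lg_R^\dagger)\,F_V(A,B;V)\Big\},
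\label{eq:resultDirac}
\end{align}
where
\begin{align}
F_V(A,B;V)=\frac{3(x_A-x_B)F(A,B;V)-8x_A(C_A-C_V)+8x_B(C_B-C_V)}{x_V}.
\label{eq:FV}
\end{align}
The function $F_V$ is antisymmetric in $A$ and $B$. Equation~\eqref{eq:dictionary} then gives the complete two-loop coefficient of an arbitrary renormalizable theory,
\begin{align}
\boxed{
C_G=-\frac{1}{16d_H(4\pi)^4}\sum_{I,J}\frac1{m_Im_J}
\bigg\{\sum_k\im\big[(y^k_{IJ})^2\big]F(I,J;k)+\sum_\alpha\im\big[(g^\alpha_{IJ})^2\big]F_V(I,J;\alpha)\bigg\}.}
\label{eq:result}
\end{align}
The sums run over massive fermions, physical scalars, and massive vectors. The function $F$ is defined in Eq.~\eqref{eq:F}, and $W$ is given in closed form in Eq.~\eqref{eq:closed}. Equation~\eqref{eq:FV} says that a massive vector contributes $-3$ times its $\xi=1$ Goldstone diagram, plus a rational function of the masses.

We make three remarks. The first concerns the scalar term. In the notation of Ref.~\cite{AHN}, $y_{L,R}=X(s\mp a)$, so $\im\,\tr(y_Ly_R^\dagger)=2N\,\im(sa^*)$ with $N=\tr XX^\dagger$. The three group factors tabulated there are $NC_A/8$, $NC_{AB}/8$, and $NC_B/8$. Exponentiating the denominators of the two integrals defined there gives $f_1=-\frac13[s_1^3s_2s_3]_3$ and $f_2=\frac13[s_1^3s_2(s_2+s_3)]_3$, and hence
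\begin{align}
f_1(x_1,x_2,x_3)=-\frac{W}{6x_1},\qquad
f_2(x_1,x_2,x_3)+f_2(x_2,x_1,x_3)=\frac{1+u_3W}{6x_1x_2}.
\end{align}
With these relations, Eq.~\eqref{eq:CS} agrees with the main result of Ref.~\cite{AHN}, including its sign.

The second remark concerns the size of the vector term. For $H=\mbox{SU(3)}_c$ and $g_{L,R}=X\hat g_{L,R}$, we write it as
\begin{align}
C_G=\frac{1}{(4\pi)^4}\,\frac{\im(\hat g_L\hat g_R^*)}{m_Am_Bm_V^2}\,{\cal P}\,{\cal Q},
\label{eq:PQ}
\end{align}
with the factors listed in Table~\ref{tab:V}. Appendix~\ref{app:integrals} proves that, for positive masses,
\begin{align}
x_iW>0,\qquad (x_1+x_2+x_3)W<1,\qquad \lim_{x_i\to\infty}x_iW=1 .
\label{eq:bounds}
\end{align}
Each ${\cal Q}$ is an affine function of the three numbers $x_iW$, so it is bounded by its values at the corners of this region. The resulting intervals are shown in the table. They are optimal, because the endpoints are approached when one mass dominates. None of them contains zero, so the sign of each contribution follows from ${\cal P}$ and the couplings alone.

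\begin{table}[tbp]
\centering
\caption{The vector contribution, Eq.~\eqref{eq:PQ}, with $W=W(x_A,x_B,x_V)$. The first row is the color structure of the left-right symmetric models in Refs.~\cite{CLY,Rothstein}. The other rows describe a leptoquark, a coloron, and a sextet diquark.}
\label{tab:V}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(A,B,V)$ & $X$ & $N$ & ${\cal P}$ & ${\cal Q}$ & range of ${\cal Q}$\\ \hline\hline
$(3,3,1)$ & $\delta^i_j$ & 3 & $\frac14(x_A-x_B)$ & $1+3x_VW$ & $(1,4)$\\ \hline
$(3,1,\bar3)$ & $\delta^i_j$ & 3 & $\frac14x_B$ & $4+3(x_A-x_B)W$ & $(1,7)$\\ \hline
$(3,3,8)$ & $T^a$ & 4 & $\frac1{24}(x_B-x_A)$ & $37-3(9x_A+9x_B-x_V)W$ & $(10,40)$\\ \hline
$(\bar3,3,6)$ & $\frac12(\delta^i_k\delta^j_l+\delta^i_l\delta^j_k)$ & 6 & $\frac38(x_B-x_A)$ & $7-(5x_A+5x_B-x_V)W$ & $(2,8)$\\ \hline
\end{tabular}
\end{table}

The third remark concerns the range of validity. The integrals in Eq.~\eqref{eq:Zparam} converge at $x_3=0$, so massless scalars are allowed in Eq.~\eqref{eq:result}. Taking $H=\mbox{SU(3)}_c$ or SU(2)$_L$ before electroweak symmetry breaking thus gives the leading matching condition for both CP-odd triple field-strength operators of the standard model effective theory. The formula is of fixed order and already includes the threshold of every fermion in the sum, so a cEDM threshold correction for the same diagram must not be added again. The vectors must be gauge bosons, because Eq.~\eqref{eq:vectorop} fixes their chromomagnetic moment.

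\section{Comparison with effective theories}
\label{sec:effective}

\subsection{A light fermion}

If $A$ is a color triplet much lighter than $B$ and $V$, one may first calculate its cEDM, ${\cal L}\supset-\frac i2g_sd^c\bar\psi_A\sigma^{\mu\nu}G_{\mu\nu}\gamma_5\psi_A$, and then use $C_G=d^c/(32\pi^2m_A)$~\cite{BLY,Boyd,CKKY}. Our result must then reproduce known one-loop dipole moments. We set $t=x_B/x_V$. Equation~\eqref{eq:W0} gives $x_VW=(1-t^2+2t\ln t)/(1-t)^3$ at $x_A=0$, and the first two rows of Table~\ref{tab:V} imply
\begin{align}
d^c=\frac{m_B\,\im(\hat g_L\hat g_R^*)}{32\pi^2m_V^2}\times
\begin{cases}-h_1(t)&\mbox{for }(3,3,1),\\ +h_2(t)&\mbox{for }(3,1,\bar3),\end{cases}
\end{align}
where
\begin{align}
h_1(t)=\frac{4+t+t^2}{(1-t)^2}+\frac{6t\ln t}{(1-t)^3},\qquad
h_2(t)=\frac{4-11t+t^2}{(1-t)^2}-\frac{6t^2\ln t}{(1-t)^3}.
\end{align}
The value $h_2(0)=4$ reproduces the leptoquark-induced cEDM in Eq.~(19) of Ref.~\cite{AGPPT}, taken at the gauge-boson values $\kappa=1$ and $\tilde\kappa=0$.

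The dependence on $t$ can be tested with the chirality-flipping $b\to sg$ and $b\to s\gamma$ amplitudes of left-right symmetric models. The function $h_1$ describes emission from the internal fermion, and $h_2$ describes emission from the vector. Inserting the charges of the top quark and the $W$ boson gives the combinations
\begin{align}
-\frac14h_1&=-\frac{4+t+t^2}{4(t-1)^2}+\frac{3t\ln t}{2(t-1)^3},\\
-\frac14\left(\frac23h_1+h_2\right)&=\frac{-20+31t-5t^2}{12(t-1)^2}+\frac{t(2-3t)\ln t}{2(t-1)^3}.
\end{align}
These are the gluonic and photonic loop functions of Ref.~\cite{ChoMisiak}.

Without the hierarchy, the cEDM description is inaccurate. For a leptoquark with $m_B=m_V$ it gives ${\cal Q}=h_2(1)=3$. The exact value is 4 at $m_A=m_B$ and approaches 7 for large $m_A$.

\subsection{A light vector boson}

For $m_V\ll m_A,m_B$, one might switch off the broken gauge coupling and apply the scalar formula to the Goldstone boson. This amounts to replacing $F_V$ by $(x_B-x_A)F/x_V$. For a color singlet, $C_A=C_B$ and $F\to2C_A$ as $x_V\to0$, and the replacement becomes exact in that limit.

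It fails for the colored vectors. For the leptoquark and the coloron, it gives
\begin{align}
{\cal Q}_{\rm Goldstone}=(x_B-x_A)W,\qquad {\cal Q}_{\rm Goldstone}=1+(9x_A+9x_B-x_V)W,
\end{align}
respectively. For $x_V\to0$ and $x_B\to x_A$, we have $x_AW\to1/3$. These expressions then tend to 0 and 7, while the exact values are 4 and 19.

The difference comes from the vector threshold. The heavy fermions give the vector a cEDM of order $g^2$, and closing the vector loop divides it by $m_V^2\propto g^2$. The product survives as $g\to0$, but it is absent in a theory without the vector boson.

\section{Estimate of the nucleon EDMs}
\label{sec:estimate}

As an example, we take SU(3)$_1\times$SU(3)$_2$ broken to SU(3)$_c$ by a scalar $\Phi\sim(3,\bar3)$ with $\langle\Phi\rangle=v\,{\bf 1}$. The coloron mass is $m_V=g_Vv$, where $g_V^2=g_1^2+g_2^2$. We add Dirac fermions $Q_1\sim(3,1)$ and $Q_2\sim(1,3)$ with
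\begin{align}
{\cal L}\supset-M_1\bar Q_{1R}Q_{1L}-M_2\bar Q_{2R}Q_{2L}-\lambda_1\bar Q_{1R}\Phi Q_{2L}-\lambda_2\bar Q_{2R}\Phi^\dagger Q_{1L}+{\rm h.c.}
\end{align}
Their mass matrix ${\cal M}$ has diagonal entries $M_{1,2}$, off-diagonal entries $\lambda_{1,2}v$, and singular values $m_A$ and $m_B$.

Up to a multiple of the unit matrix, the coloron couples to $(Q_1,Q_2)$ through $g_V\tau_3/2$. Evaluating $\frac14\im\,\tr({\cal M}^\dagger{\cal M}\,\tau_3{\cal M}^\dagger\tau_3{\cal M})$ in the mass basis and in the original basis gives
\begin{align}
\frac{m_Am_B(x_B-x_A)}{g_V^2}\,\im(\hat g_L\hat g_R^*)=v^2\,\im(\lambda_1\lambda_2M_1^*M_2^*)
=v^2x_Ax_B\,\im\frac{\lambda_1\lambda_2}{\det{\cal M}} .
\end{align}
The third row of Table~\ref{tab:V} then becomes
\begin{align}
C_G\big|_{\rm coloron}=\frac{{\cal Q}}{24(4\pi)^4}\,\im\frac{\lambda_1\lambda_2}{\det{\cal M}},\qquad 10<{\cal Q}<40 .
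\label{eq:coloron}
\end{align}
The gauge coupling enters only through $m_V$ in ${\cal Q}$. For nearly equal masses, Eq.~\eqref{eq:Wequal} gives ${\cal Q}\simeq28$. The physical scalars in $\Phi$ contribute in addition, through the first term of Eq.~\eqref{eq:result}.

QCD sum rules give $|d_N|\simeq(10\mbox{--}30~\mbox{MeV})\,e\,|w(1~\mbox{GeV})|$ for $w=g_s^3C_G$~\cite{DPR}. At leading order, $w$ scales as $\alpha_s^{-(3+2N_f)/(22-4N_f/3)}$~\cite{Degrassi}. We take $\alpha_s=0.09$, $0.11$, $0.22$, $0.39$, and $0.47$ at 1~TeV, $m_t$, $m_b$, $m_c$, and 1~GeV. For matching near 1~TeV, this gives $w(1~\mbox{GeV})\simeq0.34\,C_G$ and
\begin{align}
|d_N|\simeq(3\mbox{--}8)\times10^{-27}~e~\mbox{cm}\times(4\pi)^4|C_G|~\mbox{TeV}^2 .
\end{align}
This is only a rough estimate. It assumes that $\theta$ is relaxed to zero and it omits the dipole moments of light quarks. With couplings and phases of order one, Eq.~\eqref{eq:coloron} is within reach of the next neutron experiment for fermion masses near 1~TeV. A proton experiment at $10^{-29}~e$~cm would probe masses of order 10~TeV.

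\section{Summary}
\label{sec:summary}

We have determined the two-loop coefficient of the Weinberg operator in a general renormalizable gauge theory. Only sunset diagrams with two massive fermions contribute, and their sum is Eq.~\eqref{eq:result}. It extends the scalar formula of Refs.~\cite{AHN,Banno} to massive gauge bosons in any representation. One symmetric function $W$ describes both spins.

The vector term reproduces known one-loop dipole moments when one fermion is light. As the appendices show, it is also independent of the gauge parameter and cancels against gaugino diagrams in the supersymmetric limit. For leptoquarks, colorons, and sextet diquarks, we have bounded it from both sides for all mass spectra. For the first two, we have shown explicitly that keeping only the Goldstone boson causes an error of order one even at small gauge coupling.

\appendix

\section{Reduction of the integrals}
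\label{app:integrals}

Since $U-s_1\,\partial U/\partial s_1=s_2s_3$, we have $\partial(s_1^n/U^n)/\partial s_1=n\,s_1^{n-1}s_2s_3/U^{n+1}$. For $P$ independent of $s_1$, integration by parts gives
\begin{align}
x_1[s_1^nP]_n=n\,[s_1^{n-1}s_2s_3P]_{n+1}.
\label{eq:ibp}
\end{align}
There are no boundary terms, and the integrands below are positive, so the order of integration is irrelevant. The choice $n=3$ and $P=s_2s_3$ is the first relation in Eq.~\eqref{eq:reduction}.

For the second relation, we apply Eq.~\eqref{eq:ibp} to line 1 in the first term and to line 2 in the second,
\begin{align}
x_1x_2\big[s_1^3s_2(s_2+s_3)+s_1s_2^3(s_1+s_3)\big]_3
&=3\big[s_1^2s_2^2s_3\{x_2(s_2+s_3)+x_1(s_1+s_3)\}\big]_4\nonumber\\
&=3\big[s_1^2s_2^2s_3(s_1x_1+s_2x_2+s_3x_3)\big]_4+\frac12u_3W .
\end{align}
In the first term, we put $s=\rho\,(z_1,z_2,1)$. The integral over $\rho$ removes the masses and leaves
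\begin{align}
3\int_0^\infty dz_1dz_2\,\frac{z_1^2z_2^2}{(z_1z_2+z_1+z_2)^4}=\int_0^\infty\frac{z_2\,dz_2}{(1+z_2)^3}=\frac12 .
\end{align}
This completes the proof of Eq.~\eqref{eq:reduction}.

The same substitution in $x_1W=2x_1^2[s_1^3s_2s_3]_3$ and its permutations gives, with $z_3=1$,
\begin{align}
x_iW=\int d\mu\;p_i^2,\qquad
p_i=\frac{z_ix_i}{z_1x_1+z_2x_2+z_3x_3},\qquad
d\mu=\frac{2z_1z_2\,dz_1dz_2}{(z_1z_2+z_1+z_2)^3}.
\label{eq:prob}
\end{align}
The measure is normalized, since $\int d\mu=\int_0^\infty dz_2/(1+z_2)^2=1$. The $p_i$ are positive and sum to one. This proves that $W$ is finite and gives the inequalities in Eq.~\eqref{eq:bounds}. The limit in that equation follows by dominated convergence.

For $x_1=0$, the $s_1$ integral in Eq.~\eqref{eq:W} is $\int_0^\infty ds_1\,s_1^2/U^4=1/[3s_2s_3(s_2+s_3)^3]$, and thus
\begin{align}
W(0,x_2,x_3)=\int_0^1dz\,\frac{2z(1-z)}{zx_2+(1-z)x_3}
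=\frac{x_2^2-x_3^2-2x_2x_3\ln(x_2/x_3)}{(x_2-x_3)^3}.
\label{eq:W0}
\end{align}

\section{Closed form of the loop function}
\label{app:closed}

Let $K=[1]_1$ and $\partial_i=\partial/\partial x_i$. Equation~\eqref{eq:ibp} gives in turn $-x_1\partial_1K=[s_2s_3]_2$, then $x_1x_2\partial_1\partial_2K=2[s_1s_2s_3^2]_3$, and finally
\begin{align}
W=-x_1x_2x_3\,\partial_1\partial_2\partial_3K .
\end{align}
The integral $K$ is the two-dimensional sunset, which equals the one-loop triangle function~\cite{DT}. We define $\Delta=x_1^2+x_2^2+x_3^2-2x_1x_2-2x_2x_3-2x_3x_1$. For $\Delta<0$,
\begin{align}
K=\frac{2}{\sqrt{-\Delta}}\sum_{i=1}^3\mbox{Cl}_2(2\theta_i),
\end{align}
where $\mbox{Cl}_2$ is the Clausen function and $\theta_i$ are the angles of the triangle with sides $m_i$. For $\Delta>0$, with $x_3$ the largest argument and $a_i=(u_i-\sqrt\Delta)/(2x_3)$,
\begin{align}
K=\frac1{\sqrt\Delta}\left[2\ln a_1\ln a_2-\ln\frac{x_1}{x_3}\ln\frac{x_2}{x_3}-2\mbox{Li}_2(a_1)-2\mbox{Li}_2(a_2)+\frac{\pi^2}{3}\right].
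\end{align}
In both regions,
\begin{align}
\Delta\,x_1\partial_1K=x_1u_1K+u_3\ln\frac{x_1}{x_2}+u_2\ln\frac{x_1}{x_3}.
\label{eq:dK}
\end{align}

To take the remaining derivatives, we introduce
\begin{align}
Y=\frac1\Delta\Big(2x_1x_2x_3K+\sum_ix_iu_i\ln x_i\Big).
\end{align}
We use Eq.~\eqref{eq:dK} together with $\partial_1\Delta=-2u_1$, $u_1^2=\Delta+4x_2x_3$, and $u_1u_2=-\Delta-2x_3u_3$. The result is $x_2x_3\partial_2\partial_3K=-\partial_1Y$, where
\begin{align}
\Delta\,x_1\partial_1Y=(\Delta+3x_1u_1)Y+x_1u_1-2x_1^2\ln x_1+x_2u_3\ln x_2+x_3u_2\ln x_3 .
\end{align}
Hence $W=x_1\partial_1^2Y$. One more differentiation gives, with $\Sigma=x_1+x_2+x_3$ and $\Pi=x_1x_2x_3$,
\begin{align}
W=\frac1{\Delta^2}\Big\{6(10\Pi+\Sigma\Delta)\,Y+20\Pi+\Sigma\Delta-\sum_i\left(10x_i^2u_i+4x_i\Delta\right)\ln x_i\Big\}.
\label{eq:closed}
\end{align}
The unit of mass in the logarithms cancels. The singularity at $\Delta=0$ is removable, as Eq.~\eqref{eq:prob} shows. For equal masses,
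\begin{align}
x\,W(x,x,x)=\frac19\left[11-\frac{16}{\sqrt3}\,\mbox{Cl}_2\Big(\frac\pi3\Big)\right]\simeq0.1805 .
\label{eq:Wequal}
\end{align}

\section{Independence of the gauge parameter}
\label{app:xi}

When $D^\mu G_{\mu\nu}=0$, the $\xi=1$ vector kinetic operator maps $D_\mu\phi$ to $D_\mu(D^2+x_V)\phi$. The Euclidean propagator for general $\xi$ is therefore
\begin{align}
\cG_V^{\mu\nu}+\frac1{x_V}D^\mu\left[\cG_S(\xi x_V)-\cG_S(x_V)\right]D^\nu ,
\end{align}
where the argument of $\cG_S$ is the squared mass. The Goldstone propagator is $\cG_S(\xi x_V)$.

We integrate the two derivatives by parts onto the fermion currents. Each divergence is $-im_V$ times the Goldstone vertex of Eq.~\eqref{eq:goldstone}, plus terms containing an inverse fermion propagator. The term with two Goldstone vertices is minus the scalar diagram with the propagator $\cG_S(\xi x_V)-\cG_S(x_V)$. It converts the Goldstone diagram into its value at $\xi=1$.

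In the other terms, one fermion line shrinks to a point. Their CP-odd parts are color contractions of $\tr[\gamma_5\cG_{A,B}(r,r)]$ with $\cG_S(r,r)$, where the trace is over Dirac indices. The first factor starts at dimension four. The second is a constant plus terms of dimension four or more. At dimension six, only a constant times $\mbox{Tr}\,\gamma_5\cG$ remains, and this vanishes by Eq.~\eqref{eq:oneloop}. Thus $F_V$ does not depend on $\xi$.

\section{The supersymmetric limit}
\label{app:susy}

Unbroken supersymmetry forbids the amplitude of three gluons with equal helicities~\cite{GP}, and hence the operator ${\cal O}$. This tests Eq.~\eqref{eq:CV} for arbitrary masses and representations. We check the cancellation among the diagrams built from two chiral multiplets $I,J$ and one massive vector multiplet. We write $c=1/[16d_H(4\pi)^4]$ and suppress the vector index.

By Eqs.~\eqref{eq:CV} and \eqref{eq:dictionary}, the vector diagram gives
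\begin{align}
-8c\sum_{I,J}\frac{m_I}{m_Jx_V}\,\im(g_{IJ}^2)\,F(J,V;I).
\label{eq:susyV}
\end{align}
At $\xi=1$, the Goldstone boson and its scalar partner are degenerate. Their Yukawa couplings differ by a factor of $i$, so their diagrams cancel.

The gaugino $\lambda$ and the fermion $\chi$ of the Goldstone multiplet have the couplings
\begin{align}
{\cal L}\supset-m_V\lambda\chi-p_{IJ}\,\phi_I^*\psi_J\lambda-q_{IJ}\,\phi_I\psi_J\chi+{\rm h.c.},
\end{align}
where $p_{IJ}=\sqrt2\,g_{IJ}$. Gauge invariance of the superpotential requires $q_{IJ}=-\sqrt2\,(m_Ig_{IJ}+m_Jg_{IJ}^*)/m_V$. When $\phi_I$ is split into real fields and $(\lambda,\chi)$ into Majorana fields, the squares of the Yukawa couplings add up to $2p_{IJ}q_{IJ}$. The two orderings of the fermions in Eq.~\eqref{eq:result} give another factor of 2. These diagrams therefore contribute
\begin{align}
-4c\sum_{I,J}\frac{\im(p_{IJ}q_{IJ})}{m_Jm_V}\,F(J,V;I)
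=+8c\sum_{I,J}\frac{m_I}{m_Jx_V}\,\im(g_{IJ}^2)\,F(J,V;I),
\end{align}
which cancels Eq.~\eqref{eq:susyV}.

\end{document}
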